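\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Classification of $Q$-multiplicity-free skew Schur $Q$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every $n$ we determine the skew Schur $Q$-polynomials in $n$ variables that are $Q$-multiplicity-free. This extends Schure's classification for infinitely many variables. The proof rests on new inequalities between shifted Littlewood-Richardson coefficients. They also show that, for each $k$, finitely many obstructions decide whether all multiplicities are at most $k$.
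\end{abstract}
\maketitle

\section{Introduction}
Schur $Q$-functions describe the spin characters of the symmetric groups and the Schubert calculus of the maximal orthogonal Grassmannians. A skew Schur $Q$-function is a nonnegative integer combination of them, and one may ask when no coefficient exceeds $1$. For ordinary Schur functions, Stembridge \cite{St01} answered the corresponding question for products, and Gutschwager \cite{Gu} and Thomas and Yong \cite{TY} answered it for skew shapes. Gao, Hodges and Orelowitz \cite{GHO} then extended the skew result to any fixed number of variables. In the shifted setting, Bessenrodt \cite{Bes} treated products of $P$-functions, Shaw and van Willigenburg \cite{SvW} their Schur expansions, and Schure \cite{Sch} the skew $Q$-functions. Schure's classification concerns infinitely many variables. Many more shapes become multiplicity-free when only $n$ variables are kept, and to our knowledge these have not been determined.

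We classify them here for every $n$ (Theorem \ref{main}). Let $\rho$ be the number of boxes on the longest diagonal of $\lambda/\mu$. The polynomial $Q_{\lambda/\mu}(x_1,\dots,x_n)$ vanishes for $n<\rho$. We give the complete lists for $n=\rho$ and $n=\rho+1$, and we show that for all $n\ge\rho+2$ the list is Schure's. The three lists are different, so the bound $\rho+2$ is optimal. We do not use Schure's theorem, and hence obtain a new proof of it. When the bound $1$ on the multiplicities is replaced by an arbitrary $k$, we prove that there is still a classification by finitely many obstructions, uniformly in $n$ (Theorem \ref{finite}). For $k\ge2$ we do not determine these obstructions.

The main tool is Theorem \ref{insert}, a shifted analogue of an inequality of Gutschwager \cite[Theorem 3.1]{Gu}. Special cases are due to Bessenrodt \cite{Bes} and Schure \cite[Section 3]{Sch}. We prove it by the tangent space method that Belkale \cite{Bel} and Purbhoo and Sottile \cite{PS} used to decide when products of Schubert classes vanish.

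Section 2 encodes skew diagrams by words and collects known facts. Section 3 contains the inequalities. In Section 4 we first exclude the shapes with multiplicities, then show that the remaining ones have none, and finally state the classification. Section 5 deals with arbitrary $k$.

\section{Preliminaries}

\subsection{Partitions, diagrams and words}
Let $DP$ be the set of partitions with distinct parts. We write $\ell(\lambda)$ for the length and $|\lambda|$ for the size of $\lambda$, and we put $\delta_q=(q,q-1,\dots,1)$. We identify $\lambda\in DP$ with its shifted diagram $\{(i,j)\mid 1\le i\le\ell(\lambda),\ i\le j<i+\lambda_i\}$. For $\mu\subseteq\lambda$ the difference of the diagrams is the \textbf{skew diagram} $\lambda/\mu$. If every part of $\kappa$ is a part of $\lambda$, then $\lambda\setminus\kappa$ consists of the other parts of $\lambda$.

Fix $N\ge\lambda_1$. The \textbf{string} of $\lambda$ is the sequence of $N$ zeros and ones whose $j$th letter is $1$ exactly when $N+1-j$ is a part of $\lambda$. We often denote a partition by its string, so that $(7,6,3,2)=1^20^21^20$. We put $\lambda^\vee=\delta_N\setminus\lambda$. For a sequence $u$ of letters, $\#(u)$ is its length, $\#_X(u)$ is the number of letters $X$ in it, and $\#_{XY}=\#_X+\#_Y$. A \textbf{subword} need not consist of consecutive letters.

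\begin{Def}
The \textbf{word} $w=w_1\cdots w_N$ of $\lambda/\mu$ has $w_j=U$, $D$, $B$ or $O$ according as $N+1-j$ is a part of $\lambda$ only, of $\mu$ only, of both, or of neither. We call $O$ and $B$ the \textbf{level letters} and regard them as two \textbf{colours}. The \textbf{height} of a sequence $u$ is $h(u)=\#_U(u)-\#_D(u)$. The height of the letter $w_j$ is $h(w_1\cdots w_j)$, and $\rho(w)$ is the largest height of a prefix of $w$.
\end{Def}

The height of $w_j$ is the number of boxes $(r,s)$ of $\lambda/\mu$ with $s-r=N-j$. Thus $\rho(w)$ is the length of the longest diagonal, and $h(w)=\ell(\lambda)-\ell(\mu)$. The words of skew diagrams are exactly the sequences with no prefix of negative height. From now on a \textbf{word} is such a sequence.

\begin{Def}
A word $w$ is \textbf{reduced} if $h(w)>0$ and no level letter has height $0$. The reduced word of a nonempty diagram is obtained from its word by deleting the level letters of height $0$ and then, if the result has height $0$, its final $D$. A word is \textbf{unimodal} if no $D$ precedes a $U$, or equivalently if $\#_U(w)=\rho(w)$. We write $w^\circ$ for $w$ with all level letters of height $\rho(w)$ deleted.
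\end{Def}

\begin{Ex}
The word of $(7,6,3,2)/(3,2,1)$ is $w=UUOOBBD$. It is reduced and unimodal, $\rho(w)=2$, and $w^\circ=UUD$.
\end{Ex}

\subsection{Skew Schur $Q$-polynomials}
Consider the fillings $T$ of $\lambda/\mu$ by positive integers that increase weakly along rows and columns and strictly along diagonals. Let $c(T)$ be the total number of edgewise connected components of the sets $T^{-1}(i)$. Then
\[
Q_{\lambda/\mu}=\sum_T2^{c(T)}\prod_ix_i^{|T^{-1}(i)|},\qquad Q_\lambda=Q_{\lambda/\emptyset},\qquad P_\lambda=2^{-\ell(\lambda)}Q_\lambda .
\]
We write $Q_w$ for $Q_{\lambda/\mu}$ if $w$ is the word of $\lambda/\mu$. Let $s_\pi$ be the Schur functions and $(\,,)$ the Hall scalar product. Let $\langle\,,\rangle$ be the scalar product for which the $Q_\lambda$ and the $P_\lambda$ are dual bases of their span. We use the following standard facts; see \cite[III.8]{Mac} and \cite{St89}.
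\begin{itemize}
\item[(Q1)] We have $\langle Q_{\lambda/\mu},F\rangle=\langle Q_\lambda,P_\mu F\rangle$. Hence $Q_{\lambda/\mu}=\sum_\nu f^\lambda_{\mu\nu}Q_\nu$, where $P_\mu P_\nu=\sum_\lambda f^\lambda_{\mu\nu}P_\lambda$. The $f^\lambda_{\mu\nu}=f^\lambda_{\nu\mu}$ are nonnegative integers.
\item[(Q2)] $Q_\nu(x_1,\dots,x_n)$ is zero if $\ell(\nu)>n$. Otherwise its lexicographically leading term is $2^{\ell(\nu)}x^\nu$.
\item[(Q3)] Let $\varphi$ be the ring homomorphism with $\varphi(s_{(r)})=Q_{(r)}$. Then $\langle\varphi(G),P_\tau\rangle=(G,P_\tau)$ for every symmetric function $G$. A skew diagram shaped like an ordinary Young diagram $\pi$, or like its rotation by $180^\circ$, has the $Q$-function $\varphi(s_\pi)$.
\item[(Q4)] We have $P_{\delta_q}=s_{\delta_q}$, and $P_{(r)}$ is the sum of the $s_\pi$ over all hooks $\pi$ of size $r$. The number $(s_\pi,P_\tau)$ is unchanged when $\pi$ is transposed. If $\ell(\tau)\in\{n-1,n\}$, then $P_\tau=s_{\delta_{n-1}}s_{\tau-\delta_{n-1}}$ in $n$ variables.
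\end{itemize}

\begin{Def}
The polynomial $Q_{\lambda/\mu}(x_1,\dots,x_n)$ is \textbf{$Q$-multiplicity-free} if $f^\lambda_{\mu\nu}\le1$ for all $\nu$ with $\ell(\nu)\le n$. For the word $w$ of $\lambda/\mu$ and $e\ge0$ we put
\[
M_e(w)=\max\{f^\lambda_{\mu\nu}\mid \ell(\nu)\le\rho(w)+e\}.
\]
\end{Def}

\subsection{Symmetries and reductions}
Parts (2) and (3) of the next lemma are the orthogonal transposition and the rotation used in \cite[Section 2.3]{Sch}; see also \cite{DeW,BvW}. The leading term in (4) was studied in \cite{Sal}. Part (5) is the analogue of deleting columns of full length in \cite{GHO}.

\begin{Lem}\label{basic}
Let $w$ be the word of $\lambda/\mu$ and let $\rho=\rho(w)$.
\begin{enumerate}
\item Deleting a level letter of height $0$, or a final $D$ of height $0$, does not change $Q_w$.
\item Interchanging the colours does not change $Q_w$. In particular, $Q_{\delta_q/\kappa}=Q_{\delta_q\setminus\kappa}$.
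\item If $h(w)=0$, then reversing $w$ and interchanging $U$ and $D$ does not change $Q_w$.
\item If $f^\lambda_{\mu\nu}>0$, then $\ell(\nu)\ge\rho$. Some $\nu$ of length $\rho$ has $f^\lambda_{\mu\nu}=2^{\#_U(w)-\rho}$.
\item $M_0(w)=M_0(w^\circ)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Record a filling by the sets $A_0=\emptyset,A_1,\dots,A_N$, where $A_j$ is the set of entries on the diagonal belonging to $w_j$. Let $A_j=\{a_1<a_2<\cdots\}$ and $A_{j-1}=\{b_1<b_2<\cdots\}$. The conditions on rows and columns say that
\begin{align*}
a_1\le b_1\le a_2\le b_2\le\cdots&\quad\text{if }w_j\in\{U,O\},\\
b_1\le a_1\le b_2\le a_2\le\cdots&\quad\text{if }w_j\in\{D,B\}.
\end{align*}
The components of $T^{-1}(i)$ correspond to the maximal runs of consecutive sets containing $i$. Hence $c(T)=\sum_j|A_j\setminus A_{j-1}|$, and (1) follows.

In $n$ variables, replacing each entry $i$ by $n+1-i$ preserves the conditions for $U$ and $D$ and interchanges those for $O$ and $B$. As $Q_w$ is symmetric, this gives (2). If $h(w)=0$, reading the sets backwards interchanges $U$ with $D$ and $O$ with $B$. Together with (2) this gives (3).

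The function $Q_w$ vanishes in fewer than $\rho$ variables. Its leading monomial comes only from the sets $A_j=\{1,\dots,|A_j|\}$, involves $\rho$ variables and has coefficient $2^{\#_U(w)}$. Now (Q1) and (Q2) give (4).

In $\rho$ variables, a diagonal with $\rho$ boxes carries the set $\{1,\dots,\rho\}$. So a level letter of height $\rho$ only contributes the factor $x_1\cdots x_\rho$. By (Q4) this factor turns $Q_\nu$ into $Q_{\nu+(1^\rho)}$ when $\ell(\nu)=\rho$. This proves (5).
\end{proof}

\section{Relations between the coefficients $f^\lambda_{\mu\nu}$}

\begin{Def}
Cut a string as $\sigma'\sigma''$ and insert a letter at the cut. The \textbf{weight} of an inserted $0$ is $\#_1(\sigma')$, and the weight of an inserted $1$ is $\#_1(\sigma')+\#(\sigma'')+1$. If several letters are inserted, each weight is computed in the original string.
\end{Def}

A single insertion increases the size of the partition by its weight. For $0\le j\le N+1$, exactly one partition $\lambda^{[j]}$ arises from $\lambda$ by an insertion of weight $j$. If $j\le\ell(\lambda)$, we insert a $0$ preceded by $j$ ones, and $\lambda^{[j]}=\lambda+(1^j)$. If $j>\ell(\lambda)$, we insert a $1$ followed by $j-\ell(\lambda)-1$ zeros. The result does not depend on $N$, so $\lambda^{[j]}$ is defined for all $j\ge0$, and
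\begin{equation}\label{length}
\ell(\lambda^{[j]})=\begin{cases}\ell(\lambda)&\text{if }j\le\ell(\lambda),\\ \ell(\lambda)+1&\text{otherwise.}\end{cases}
\end{equation}

\begin{Ex}
For $\lambda=(3,1)$ and $j=1,\dots,5$ we obtain $(4,1)$, $(4,2)$, $(4,2,1)$, $(4,3,1)$ and $(5,3,1)$.
\end{Ex}

We recall the geometric meaning of $f^\lambda_{\mu\nu}$. Let $E$ be a complex vector space of dimension $2r$ with a nondegenerate symmetric bilinear form. A \textbf{flag} of $E$ is a complete flag $F$ with $F_j^\perp=F_{2r-j}$. The \textbf{position} of a maximal isotropic subspace $V$ relative to $F$ is the sequence $\sigma_1\cdots\sigma_r$ with $\sigma_j=\dim(V\cap F_j)-\dim(V\cap F_{j-1})$. The subspaces of position $\sigma$ form a Schubert cell of codimension $\sum_j\sigma_j(r-j)$ in one of the two components of the variety of maximal isotropic subspaces.

The cotangent space of this variety at $V$ is $\Lambda^2V$, and the conormal space of the cell is
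\begin{equation}\label{conormal}
C(V,F)=\sum_{j=0}^r(V\cap F_j)\wedge(V\cap F_j^\perp).
\end{equation}
Indeed, along a curve in the cell, a moving vector of $V\cap F_j$ has its derivative in $F_j$. So the right side is contained in the conormal space. Its dimension is $\sum_j\sigma_j(r-j)$, because $\dim(V\cap F_j^\perp)-\dim(V\cap F_j)=r-j$.

Now let $r=N+1$ and $|\lambda|=|\mu|+|\nu|$. Take as positions the strings of $\mu$, $\nu$ and $\lambda^\vee$, each followed by a $0$. Fix a component $X$, and let $\mathcal F$ be the irreducible variety of triples of flags for which the three cells lie in $X$. By the theorems of Pragacz \cite[Section 6]{Pr} and Kleiman \cite{Kl}, the cells of a general triple in $\mathcal F$ meet transversally in exactly $f^\lambda_{\mu\nu}$ points. A transversal point persists under small perturbations. Hence \emph{every} triple in $\mathcal F$ has at most $f^\lambda_{\mu\nu}$ transversal intersection points.

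\begin{Lem}\label{geometry}
Let $f^\lambda_{\mu\nu}>0$. Insert $m$ letters into each of the strings of $\mu$, $\nu$, $\lambda^\vee$, numbered $i=1,2,3$, and let the results be the strings of $\mu^+$, $\nu^+$, $(\lambda^+)^\vee$. Then $f^\lambda_{\mu\nu}\le f^{\lambda^+}_{\mu^+\nu^+}$ in each of the following cases.
\begin{enumerate}
\item $m=1$, and the weights $q_1,q_2,q_3$ have sum $N+1$.
\item $m=2$, and the $i$th string receives a $0$ of weight $q_i$ and a $1$ of weight $p_i$. The new $1$ precedes the new $0$ in exactly one string. There are integers $d_1,d_2,d_3\ge0$ with $\sum_i(q_i+d_i)=N+1$ and $p_i-q_i=d_j+d_k$ whenever $\{i,j,k\}=\{1,2,3\}$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $E'$ be a nondegenerate quadratic space of dimension $2m$, with a maximal isotropic subspace $V'$. Choose flags $H^1,H^2,H^3$ of $E'$ such that the position of $V'$ relative to $H^i$ is the sequence of letters inserted into the $i$th string. In case (2) the spaces $L_i=V'\cap H^i_2$ are lines. Moving the flags by the stabilizer of $V'$, we may assume that these lines are distinct.

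Let $(F^1,F^2,F^3)\in\mathcal F$. Merge $F^i$ and $H^i$ into a flag $G^i$ of $E\oplus E'$, taking the steps of their lower halves in the order in which old and new letters occur in the new string, with the appended $0$ last. If $V$ lies in the three old cells, then $V\oplus V'$ lies in the three new cells. Write $V^i_a$ for the $a$-dimensional member of the complete flag that $F^i$ induces on $V$. In the decomposition $\Lambda^2(V\oplus V')=\Lambda^2V\oplus\Lambda^2V'\oplus(V\otimes V')$, formula \eqref{conormal} gives
\[
C(V\oplus V',G^i)=C(V,F^i)\oplus C(V',H^i)\oplus K_i .
\]
Here $K_i=V^i_{q_i}\otimes V'$ in case (1), and $K_i=V^i_{q_i}\otimes V'+V^i_{p_i}\otimes L_i$ in case (2).

In case (1) we have $\Lambda^2V'=0$. In case (2), $C(V',H^i)$ is $\Lambda^2V'$ for the position $10$ and is $0$ for the position $01$. In both cases $\Lambda^2V'$ is the direct sum of the three $C(V',H^i)$. So if $V$ is a transversal point of the old intersection, then $V\oplus V'$ is an isolated transversal point of the new one, provided that
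\begin{equation}\label{mixed}
V\otimes V'=K_1\oplus K_2\oplus K_3 .
\end{equation}

Condition \eqref{mixed} is an open condition on the three induced flags of $V$, and it can be satisfied. To see this, put $d_i=0$ in case (1), and write $V=\bigoplus_i(Y_i\oplus Z_i)$ with $\dim Y_i=q_i$ and $\dim Z_i=d_i$. Take $V^i_{q_i}=Y_i$ and, in case (2), $V^i_{p_i}=Y_i\oplus Z_j\oplus Z_k$. Then \eqref{mixed} holds, since $V'=L_i\oplus L_j$ for $i\ne j$ in case (2).

Let $\mathcal Z\subseteq X\times\mathcal F$ consist of the pairs in which $V$ lies in the three cells. It is a homogeneous bundle over $X$. Its fibre over $V$ is a product of three orbits of the connected stabilizer of $V$. Hence $\mathcal Z$ is irreducible, and $\dim\mathcal Z=\dim\mathcal F$ because the codimensions of the cells add up to $\dim X$. The stabilizer maps onto $GL(V)$, so all triples of induced flags occur in the fibre. Thus \eqref{mixed} fails only on a proper closed subset of $\mathcal Z$, and this subset does not dominate $\mathcal F$.

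For a general triple in $\mathcal F$, therefore, all $f^\lambda_{\mu\nu}$ intersection points satisfy \eqref{mixed}. They give as many transversal points of the new intersection, all in one component. The inequality follows.
\end{proof}

\begin{Th}\label{insert}
For all $\lambda,\mu,\nu\in DP$ and all integers $a,b\ge0$ we have
\[
f^{\lambda}_{\mu\nu}\le f^{\lambda^{[a+b]}}_{\mu^{[a]}\,\nu^{[b]}} .
\]
\end{Th}
\begin{proof}
We may assume $f^\lambda_{\mu\nu}>0$. Take $N$ large. The complement of $\lambda^{[a+b]}$ in $\delta_{N+1}$ arises from $\lambda^\vee$ by an insertion of weight $N+1-a-b$. So Lemma \ref{geometry}(1) applies.
\end{proof}

Next we translate these inequalities into words, keeping track of the length of $\nu$.

\begin{Lem}\label{steps}
Let $v$ and $w$ be the words of $\lambda/\mu$ and $\lambda^+/\mu^+$, and let $f^\lambda_{\mu\nu}>0$. Suppose that $w$ arises from $v$ by one of the following steps:
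\begin{enumerate}
\item inserting a level letter, or appending a $D$;
\item inserting a $U$, or inserting a $U$ and, somewhere after it, a $D$.
\end{enumerate}
Then $f^\lambda_{\mu\nu}\le f^{\lambda^+}_{\mu^+\nu^+}$ for some $\nu^+$ with $\ell(\nu^+)=\ell(\nu)$ in case \textup{(1)} and $\ell(\nu^+)\le\ell(\nu)+1$ in case \textup{(2)}.
\end{Lem}
\begin{proof}
Put $\ell=\ell(\nu)$, so that $\ell\ge\rho(v)$ by Lemma \ref{basic}(4). If a single letter is inserted, then $\mu^+=\mu^{[a]}$ and $\lambda^+=\lambda^{[a+b]}$ for some $a$, where $b\ge0$ is the increase in the number of boxes. We take $\nu^+=\nu^{[b]}$. In case (1) we have $b\le\rho(v)\le\ell$. Theorem \ref{insert} and \eqref{length} give the claim.

It remains to treat $v=u_1u_2u_3$ and $w=u_1Uu_2Du_3$. Put
\[
h_1=h(u_1),\quad h_2=h(u_1u_2),\quad b_1=h_1+\#_{UB}(u_2),\quad b_2=h_2+\#_{OD}(u_2).
\]
The number of boxes increases by $b_1+b_2+1$. Each of the strings of $\lambda$ and $\mu$ receives a $0$ and a $1$. Insert the two zeros first; their weights differ by $b_1$. Then insert the two ones. Applying Theorem \ref{insert} twice, we may take $\nu^+=(\nu^{[b_1]})^{[b_2+1]}$. If $b_1\le\ell$ or $b_2\le\ell$, its length is at most $\ell+1$ by \eqref{length}.

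Suppose that $b_1,b_2>\ell$. We use Lemma \ref{geometry}(2). The strings of $\mu$ and $\lambda^\vee$ each receive a $0$ and a later $1$, of weights
\begin{align*}
q_1&=\#_{BD}(u_1),& p_1&=\#_{BD}(u_1u_2)+\#(u_3)+1,\\
q_3&=\#_{OD}(u_1),& p_3&=\#_{OD}(u_1u_2)+\#(u_3)+1.
\end{align*}
Set $q_2=\ell$, $p_2=b_1+b_2-\ell$, and
\[
d_1=b_2-\ell,\qquad d_2=\#(u_3)+1+\ell-h_2,\qquad d_3=b_1-\ell .
\]
The $d_i$ are positive. From $b_1-h_2=\#_{BD}(u_2)$ and $b_2-h_2=\#_{OD}(u_2)$ we get $p_i-q_i=d_j+d_k$. From $q_1+q_3=\#(u_1)-h_1$ and $b_1+b_2=h_1+h_2+\#(u_2)$ we get $\sum_i(q_i+d_i)=N+1$, where $N=\#(v)$. In particular $\ell<p_2\le N+1$. So we can insert a $1$ of weight $p_2$ into the string of $\nu$ and then append a $0$, which has weight $q_2$. The resulting $\nu^+$ has length $\ell+1$, and Lemma \ref{geometry}(2) applies.
\end{proof}

\begin{Def}
We write $v\preceq w$ if $w$ arises from $v$ by a sequence of steps as in Lemma \ref{steps} in which every step of type (2) increases $\rho$.
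\end{Def}

Steps of type (1) do not change $\rho$, so Lemma \ref{steps} gives the following.

\begin{Co}\label{monotone}
If $v\preceq w$, then $M_e(v)\le M_e(w)$ for all $e\ge0$.
\end{Co}

\begin{Lem}\label{split}
Let $v=v'v''$ and $w=w'w''$ be words with $h(v')=\rho(v)$ and $h(v)\le h(w)$. Suppose that $v'$ arises from $w'$ by deleting letters other than $D$, and $v''$ from $w''$ by deleting letters other than $U$. Then $v\preceq w$.
\end{Lem}
\begin{proof}
Since $h(v)\le h(w)$, at least as many $U$'s as $D$'s were deleted. Put back pairs $U,D$ first, then the remaining $U$'s, then the level letters. Every intermediate sequence is a word. A step of type (2) raises the height at the cut by $1$ and raises no height by more. So the cut remains a highest point, and $\rho$ increases.
\end{proof}

\begin{Co}\label{subword}
Let $w$ be unimodal. If the word $v$ is a subword of a prefix $u$ of $w$ and $h(v)\le h(u)$, then $v\preceq w$.
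\end{Co}
\begin{proof}
Cutting $u$ after its last $U$, we get $v\preceq u$ from Lemma \ref{split}. Appending the remaining letters one at a time gives $u\preceq w$.
\end{proof}

\section{$Q$-multiplicity-free skew Schur $Q$-polynomials}

The classification is phrased in terms of two families of words. All exponents below are nonnegative integers.

\begin{Def}\label{stable}
A word is \textbf{stable} if, possibly after interchanging the colours, it is the word of a diagram $\lambda/\mu$ satisfying one of the following conditions:
\begin{itemize}
\item[(i)] $\mu\in\{\emptyset,(1)\}$;
\item[(ii)] $\lambda=1^a0^b1^c0^d$ and $\mu=\delta_q$, where $\min(a,b,c)\le1$ or $q\le2$;
\item[(iii)] $\lambda=1^a0^b1^c$ and $\mu=\delta_q$, where $\min(a,b,c)\le2$ or $q\le3$ or $q=a+c-1$.
\end{itemize}
A word is \textbf{exceptional} if, possibly after interchanging the colours, it equals $U^aO^bU^{c-q}B^q$ with $a,b\ge3$ and $4\le q\le c$. This is the word of $1^a0^b1^c/\delta_q$.
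\end{Def}

We first record a formula for the diagrams in (ii) and (iii).

\begin{Lem}\label{formula}
Let $\lambda=1^a0^b1^c0^d$ with $a,b,c\ge1$, and let $\nu\subseteq\lambda$ contain the box $(a,a+c+d)$. Then the first $a$ rows of $\lambda/\nu$ form a rotated Young diagram $\pi$ with at most $a$ rows and at most $b$ columns.
\begin{enumerate}
\item If $\nu$ contains $(a+c,a+c)$, the other rows form a rotated Young diagram $\pi'$ with at most $c$ rows, and $f^\lambda_{\delta_q\nu}=(s_\pi s_{\pi'},s_{\delta_q})$.
\item If $d=0$, put $\kappa=\delta_c\setminus(\nu_{a+1},\nu_{a+2},\dots)$. Then $f^\lambda_{\delta_q\nu}=\langle\varphi(s_\pi)Q_\kappa,P_{\delta_q}\rangle$. This equals $(s_\pi,P_{\delta_q\setminus\kappa})$ if $\kappa\subseteq\delta_q$, and it is $0$ otherwise.
\end{enumerate}
\end{Lem}
\begin{proof}
The first $a$ rows of $\lambda$ end in column $a+b+c+d$, and the others end in column $a+c+d$. By hypothesis, the boxes of $\lambda/\nu$ in the first $a$ rows lie to the right of column $a+c+d$. This gives $\pi$, and shows that $Q_{\lambda/\nu}$ is the product of $\varphi(s_\pi)$ and the $Q$-function of the other rows. The second factor is $\varphi(s_{\pi'})$ in (1), and it is $Q_\kappa$ in (2) by Lemma \ref{basic}(2). Now use $f^\lambda_{\delta_q\nu}=\langle Q_{\lambda/\nu},P_{\delta_q}\rangle$, (Q3) and (Q4). Finally, (Q1) gives
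\[
\langle\varphi(s_\pi)Q_\kappa,P_{\delta_q}\rangle=2^{\ell(\kappa)-q}\langle\varphi(s_\pi),Q_{\delta_q/\kappa}\rangle .
\]
Here $2^{\ell(\kappa)-q}Q_{\delta_q/\kappa}$ is $P_{\delta_q\setminus\kappa}$ if $\kappa\subseteq\delta_q$ and is $0$ otherwise.
\end{proof}

We call the words of the next lemma, and their images under interchanging the colours, the \textbf{obstructions of excess $e$}. A few of the corresponding diagrams occur as examples in \cite{Sch}.

\begin{Lem}\label{obstructions}
We have $M_e(v)\ge2$ for each pair $e,v$ in the following table.
\[
\begin{array}{c|l|l|l|l}
e&v&\lambda&\mu&\nu\\\hline
0&UOBU&(4,2,1)&(2)&(3,2)\\
0&UOUDO&(5,3)&(2)&(4,2)\\
0&UOUDB&(5,3,1)&\delta_2&(4,2)\\
0&UOUOUD^2&(7,5,3)&\delta_2&(6,4,2)\\
0&U^2O^2U^2D^3&(9,8,5,4)&\delta_3&(8,6,4,2)\\
0&U^5D^3B^3&(11,10,9,8,7,3,2,1)&\delta_6&(10,8,6,4,2)\\\hline
1&UOBO&(4,2)&(2)&(3,1)\\
1&UOUOB^2&(6,4,2,1)&\delta_2&(5,3,2)\\
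1&UOUOBD&(6,4,2)&\delta_2&(5,3,1)\\
1&U^2O^2B^2D&(7,6,3,2)&\delta_3&(6,4,2)\\
1&U^2O^2UBD^2&(8,7,4,3)&\delta_3&(7,5,3,1)\\
1&U^3O^2DB^3&(9,8,7,3,2,1)&\delta_4&(8,6,4,2)\\
1&U^4OD^2B^3&(10,9,8,7,3,2,1)&\delta_5&(9,7,5,3,1)\\\hline
2&U^3O^3B^4&(10,9,8,4,3,2,1)&\delta_4&(9,7,5,4,2)
\end{array}
\]
The same holds for $e=0$ and the words $U^2DOB$, $U^3DBDB$, $U^4D^2B^2D$, and for $e=1$ and the words $U^2OBDB$, $U^3ODB^2D$.
\end{Lem}
\begin{proof}
In each row $v$ is the word of $\lambda/\mu$ and $\ell(\nu)=\rho(v)+e$. We show that $f=\langle Q_{\lambda/\nu},P_\mu\rangle$ is at least $2$.

If $\mu=(2)$, then $\lambda/\nu$ consists of two isolated boxes, and $Q_{(1)}^2=2Q_{(2)}$. If $\mu=\delta_2$, it consists of three isolated boxes, and $f=(s_{(1)}^3,s_{(2,1)})=2$. If $\mu=\delta_3$, it consists of two separate rotated copies of the Young diagram $(2,1)$, and $f=(s_{(2,1)}^2,s_{(3,2,1)})=2$.

If $\mu=\delta_4$, Lemma \ref{formula}(2) applies with $\pi=(3,2,1)$ and $\kappa=(3,1)$. Thus $f=(s_{(3,2,1)},P_{(4,2)})$. This is $2$, because $P_{(4,2)}=s_{(2,1)}^2$ in three variables by (Q4). The rows with $\mu=\delta_5$ and $\mu=\delta_6$ follow from the row of $U^3O^2DB^3$ by Theorem \ref{insert}, applied first with $(a,b)=(5,5)$ and then with $(a,b)=(6,5)$.

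For the five further words, start from $UOBUD\succeq UOBU$, $UOUOUD^2$, $U^2O^2U^2D^3$, $UOUOBD$ and $U^2O^2UBD^2$, respectively. Append a $D$, reverse, interchange $U$ with $D$ and $O$ with $B$, and delete the final $D$. By Lemma \ref{basic} this changes neither the $Q$-function nor $\rho$.
\end{proof}

The next proposition is the necessity half of the classification.

\begin{Prop}\label{necessary}
Let $w$ be a reduced word.
\begin{enumerate}
\item If $M_0(w)=1$, then $w^\circ$ is stable.
\item If $M_1(w)=1$, then $w$ is stable or exceptional.
\item If $w$ is exceptional, then $M_2(w)\ge2$.
\end{enumerate}
\end{Prop}
\begin{proof}
Up to interchanging the colours, an exceptional word has height at least $3$ and contains the subword $U^3O^3B^4$. So (3) follows from Lemma \ref{obstructions} and Corollaries \ref{monotone} and \ref{subword}.

In (1) and (2), $w$ is unimodal by Lemma \ref{basic}(4). Write $w=\alpha t\beta$, where $\alpha$ ends with the last $U$, the factor $t$ consists of level letters, and $\beta$ is empty or begins with $D$. Then $w^\circ=\alpha\beta$. By Lemma \ref{basic}(5) we may assume in (1) that $t$ is empty, in which case $w$ is not exceptional. So it suffices to show that $w$ is stable or exceptional, using obstructions of excess $1$ only when $t$ is nonempty.

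When we cite an obstruction $v$, we mean that otherwise $v$, possibly with interchanged colours, would be a subword of $w$, contrary to Corollaries \ref{monotone} and \ref{subword}. All nonempty prefixes of $w$ have positive height, so the height condition of Corollary \ref{subword} is automatic if $h(v)=1$. For $UOBU$ and $UOUOB^2$ it holds because they would occur in $\alpha t$. In the remaining cases we will have $h(w)\ge2=h(v)$.

By $UOBU$, the level letters of $\alpha$ have one colour. By $U^2DOB$, so have those of $\beta$. By $UOUDO$ and $UOUDB$, at most one of $\alpha$ and $\beta$ contains a level letter. Below, $\lambda/\mu$ is the diagram with word $w$, and (i)--(iii) refer to Definition \ref{stable}.

Case 1: $\beta=D^r$ with $r\ge0$.

We may assume that the first level letter of $w$, if there is one, is $O$. Then $\alpha$ contains no $B$.

Case 1.1: $t=O^p$ with $p\ge0$.

Here $\mu=\delta_r$. If $r\le1$, then (i) holds. Let $r\ge2$. By $UOUOUD^2$ we have $\alpha=U^aO^bU^c$, so $\lambda=1^a0^b1^c0^{p+r}$. By $U^2O^2U^2D^3$ we have $\min(a,b,c)\le1$ or $r=2$. Hence (ii) holds.

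Case 1.2: $t$ contains a $B$.

By $UOBO$ we have $t=O^pB^s$ with $s\ge1$. Thus $\mu=\delta_q$ with $q=s+r$. If $q=1$, then (i) holds. Let $q\ge2$. By $UOUOB^2$ and $UOUOBD$, the letters $O$ of $w$ are consecutive. Hence $w=U^aO^bU^{c-s}B^sD^r$ and $\lambda=1^a0^b1^c0^r$ for some $c\ge s$.

If $r=0$, then (iii) holds or $w$ is exceptional. If $r\ge1$ and (ii) fails, then $a,b,c\ge2$ and $q\ge3$. For $s\ge2$ this is excluded by $U^2O^2B^2D$. For $s=1$ we have $c-s\ge1$ and $r\ge2$, which is excluded by $U^2O^2UBD^2$.

Case 2: $\beta$ contains a level letter, say $B$.

Now $\alpha=U^\rho$ with $\rho=\rho(w)$. By $U^3DBDB$ we have $\beta=D^sB^cD^d$ with $s,c\ge1$. Note that $\rho=s+d+h(w)$. If $d\ge1$, then $\min(s,c)=1$ by $U^4D^2B^2D$. If $d=0$ and $h(w)\ge2$, then $\min(s,c)\le2$ by $U^5D^3B^3$.

Case 2.1: $t=B^p$ with $p\ge0$.

Here $\lambda=1^a0^s1^c0^d$ with $a=\rho+p$, and $\mu=\delta_q$ with $q=a+c-h(w)$. The restrictions just obtained give (ii) if $d\ge1$, and (iii) if $d=0$.

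Case 2.2: $t$ contains an $O$.

By $UBOB$ and $U^2OBDB$, no $B$ of $t$ precedes or follows this $O$. So $t=O^p$ with $p\ge1$. Then $\lambda=1^\rho0^{p+s}1^c0^d$ and $\mu=\delta_q$ with $q=\rho+c-h(w)$.

If $d\ge1$, then $c=1$ by $U^3ODB^2D$, and (ii) holds. If $d=0$ and (iii) fails, then $c\ge3$, $p+s\ge3$ and $h(w)\ge2$. Hence $s\le2$. The value $s=1$ is excluded by $U^3O^2DB^3$, and $s=2$ is excluded by $U^4OD^2B^3$.
\end{proof}

We turn to sufficiency. The next lemma is also part of Schure's theorem. Theorem \ref{insert} allows a short proof.

\begin{Lem}\label{stablefree}
If the word of $\lambda/\mu$ is stable, then $f^\lambda_{\mu\nu}\le1$ for all $\nu$.
\end{Lem}
\begin{proof}
By Lemma \ref{basic}(2) we may assume that $\lambda/\mu$ satisfies one of (i)--(iii). Put $f=f^\lambda_{\mu\nu}=\langle Q_{\lambda/\nu},P_\mu\rangle$ and assume $f>0$, so that $\lambda/\nu$ has $|\mu|$ boxes. In case (i) it has at most one box, and $f=1$.

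In cases (ii) and (iii), increasing one exponent of $\lambda$ by $1$ replaces $\lambda$ by some $\lambda^{[j]}$. Theorem \ref{insert} gives $f^\lambda_{\mu\nu}\le f^{\lambda^{[j]}}_{\mu\,\nu^{[j]}}$. So we may increase exponents as long as the condition under consideration is preserved. Unless this condition is $q=a+c-1$, we may thus assume that $a,b,c\ge1$ and that one of $b,c$ exceeds $|\mu|$. Then $\nu$ contains $(a,a+c+d)$, where $d=0$ in (iii). Otherwise $\lambda/\nu$ would contain the $b$ boxes to the right of this box and the $c$ boxes below it.

Case 1: condition (ii).

We may also assume $d>|\mu|$, so that $\nu$ contains $(a+c,a+c)$. By Lemma \ref{formula}(1), $f=(s_\pi s_{\pi'},s_{\delta_q})$. If $\min(a,b,c)=1$, then $\pi$ or $\pi'$ has at most one row or at most one column. The same is true if $q\le2$, since then $|\pi|+|\pi'|\le3$. Pieri's rule gives $f\le1$.

Case 2: condition (iii) with $\min(a,b,c)\le2$ or $q\le3$.

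We use Lemma \ref{formula}(2), and we claim that $\pi$ has at most two rows, or $\pi$ has at most two columns, or $\kappa\subseteq\delta_2$. This is clear if $\min(a,b,c)\le2$. If $q\le3$, then $|\pi|+|\kappa|\le6$, so $|\pi|\le4$ or $|\kappa|\le1$, and the claim follows again.

Suppose that $\pi$ has at most two rows or columns. We have $f=(s_\pi,P_\tau)$ with $\tau=\delta_q\setminus\kappa$, and by (Q4) we may assume $\ell(\pi)\le2$. The polynomial $P_\tau(x_1,x_2)$ is $0$, $1$ or $s_{(1)}s_{\tau-(1)}$. Hence $f\le1$ by Pieri's rule.

Suppose that $\kappa\subseteq\delta_2$. Since $Q_{(2,1)}=Q_{(2)}Q_{(1)}-2Q_{(3)}$, we have $Q_\kappa=\varphi(G)$, where $G$ is $1$, $s_{(1)}$, $s_{(2)}$ or $s_{(2,1)}-s_{(3)}$. Thus $f=(s_\pi G,s_{\delta_q})=(G,s_{\delta_q/\pi})$. Pieri's rule settles the first three choices of $G$. For the fourth, the only skew Schur function of degree $3$ that contains $s_{(2,1)}$ more than once is $s_{(1)}^3=s_{(3)}+2s_{(2,1)}+s_{(1,1,1)}$, and it gives $f=1$.

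Case 3: condition (iii) with $q=a+c-1$.

The word has height $1$. Append a $D$, reverse, and interchange $U$ with $D$ and $O$ with $B$. By Lemma \ref{basic} the $Q$-function is unchanged. The new diagram is $1\,0^c1^b0^a/\delta_{b+1}$, which falls under Case 1.
\end{proof}

\begin{Lem}\label{exceptionalfree}
If $w$ is exceptional, then $M_1(w)=1$.
\end{Lem}
\begin{proof}
We may assume $\lambda=1^a0^b1^c$ and $\mu=\delta_q$ with $q\le c$, so that $\rho(w)=a+c-q$. Let $f^\lambda_{\mu\nu}>0$ and $\ell(\nu)\le a+c-q+1$. Increasing $b$ by $1$ replaces $\lambda$ by $\lambda^{[a]}$. As $a\le\rho(w)\le\ell(\nu)$, the partition $\nu^{[a]}$ has the same length as $\nu$. By Theorem \ref{insert} we may therefore assume $b>|\mu|$.

Lemma \ref{formula}(2) now applies, and $\ell(\kappa)=c-(\ell(\nu)-a)\ge q-1$. So $\delta_q\setminus\kappa$ has at most one part. By (Q4), $f^\lambda_{\mu\nu}=(s_\pi,P_{\delta_q\setminus\kappa})\le1$.
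\end{proof}

Both halves together give the classification.

\begin{Th}\label{main}
Let $\lambda/\mu$ be a nonempty skew diagram, let $w$ be its reduced word, and let $\rho$ be the number of boxes on its longest diagonal. The polynomial $Q_{\lambda/\mu}(x_1,\dots,x_n)$ is zero exactly when $n<\rho$. Moreover:
\begin{enumerate}
\item for $n=\rho$ it is $Q$-multiplicity-free if and only if $w^\circ$ is stable;
\item for $n=\rho+1$ it is $Q$-multiplicity-free if and only if $w$ is stable or exceptional;
\item for $n\ge\rho+2$, including $n=\infty$, it is $Q$-multiplicity-free if and only if $w$ is stable.
\end{enumerate}
\end{Th}
\begin{proof}
By Lemma \ref{basic}(1) we have $Q_{\lambda/\mu}=Q_w$, and $\rho(w)=\rho$. The vanishing statement follows from Lemma \ref{basic}(4) and (Q2). The conditions are necessary by Proposition \ref{necessary}. They are sufficient by Lemmas \ref{stablefree} and \ref{exceptionalfree}, together with Lemma \ref{basic}(5) for $n=\rho$.
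\end{proof}

\begin{Ex}
The diagram $(7,6,3,2)/(3,2,1)$ has $\rho=2$. Its polynomial is $Q$-multiplicity-free in two variables, but not in three. The diagram $(10,9,8,4,3,2,1)/(4,3,2,1)$ has $\rho=3$ and an exceptional word. Its polynomial is $Q$-multiplicity-free in four variables, but not in five.
\end{Ex}

\begin{Rem}
The case $n=\infty$ is the main theorem of \cite{Sch}. Interchanging the colours is the orthogonal transposition of that paper, and $1^a0^b1^c0^d$ is the partition written there as $[a,b,c,d+1]$.
\end{Rem}

\section{Bounded multiplicities}

The order $\preceq$ controls larger multiplicities as well.

\begin{Th}\label{finite}
For every $k\ge1$ there is a finite set $\mathcal O_k$ of pairs $(v,e')$, each consisting of a word and a nonnegative integer, with the following property. For every word $w$ and every $e\ge0$, we have $M_e(w)\le k$ if and only if $2^{\#_U(w)-\rho(w)}\le k$ and no $(v,e')\in\mathcal O_k$ satisfies $v\preceq w$ and $e'\le e$.
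\end{Th}
\begin{proof}
By Lemma \ref{basic}(4), $M_e(w)\ge2^{\#_U(w)-\rho(w)}$. So it suffices to consider the set $W$ of words with $\#_U(w)-\rho(w)\le\log_2k$. Order the pairs $(w,e)$ with $w\in W$ by $\preceq$ in the first entry and by $\le$ in the second. There are only finitely many pairs below any given one. Let $\mathcal O_k$ be the set of minimal pairs among those with $M_e(w)>k$. By Corollary \ref{monotone} it has the stated property, and it remains to show that it is finite.

Write each $w\in W$ as $w'w''$, where $w'$ is the shortest prefix of height $\rho(w)$. Then
\[
\#_D(w')+\#_U(w'')=\#_U(w)-\rho(w)\le\log_2k .
\]
If $\mathcal O_k$ were infinite, it would contain an infinite sequence of distinct pairs $(w_i,e_i)$ for which $\#_D(w_i')$ and $\#_U(w_i'')$ are constant.

By Higman's lemma \cite{Hi}, the subword order on finite sequences over a finite alphabet is a well-quasi-order, and so is any finite product of well-quasi-orders. Hence there are $i<j$ such that $w_i'$ is a subword of $w_j'$, $w_i''$ is a subword of $w_j''$, $h(w_i)\le h(w_j)$ and $e_i\le e_j$. Lemma \ref{split} gives $w_i\preceq w_j$. This contradicts the minimality of $(w_j,e_j)$.
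\end{proof}

\begin{Co}
For every $k\ge1$ there is a number $e(k)$ with the following property. If some coefficient $f^\lambda_{\mu\nu}$ of $Q_{\lambda/\mu}$ exceeds $k$, then so does one with $\ell(\nu)\le\rho+e(k)$, where $\rho$ is the length of the longest diagonal of $\lambda/\mu$.
\end{Co}
\begin{proof}
Take for $e(k)$ the largest second entry occurring in $\mathcal O_k$.
\end{proof}

\begin{Rem}
By Theorem \ref{main}, the least possible value of $e(1)$ is $2$. For $k\ge2$ our argument is not effective, and it yields neither the set $\mathcal O_k$ nor a bound for $e(k)$.
\end{Rem}

\end{document}
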